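\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\var}{\operatorname{var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title[Logarithmic growth of squared variations]{Logarithmic growth of squared variations is the threshold for convergence of the transfer operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we consider positive $g$-functions on a finite alphabet. We prove that the iterates of the transfer operator converge uniformly if $\liminf_n(\log n)^{-1}\sum_{k\le n}(\var_k\log g)^2<8$, and that $8$ cannot be replaced by any number above $24$. We also construct a $g$-function with $\var_n\log g=O(n^{-1/2})$ and more than one $g$-measure. Hence the critical constant for $\sqrt n\var_n\log g$ is finite, as conjectured by Berger, Conache, Johansson and \"Oberg, but it is larger than their proposed value $2$. Finally, we find the optimal exponent in the rate of convergence under square summability of variations.
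\end{abstract}
\maketitle

\section{Introduction}\noindent
Let $S$ be a finite set and let $T$ be the left shift on $X^+=S^{\ZZ_+}$. By a $g$-function we mean a continuous function $g>0$ on $X^+$ such that $\sum_{a\in S}g(ax)=1$ for every $x$. Its transfer operator acts on continuous functions by
\[
\LL f(x)=\sum_{a\in S}g(ax)f(ax).
\]
A probability measure $\mu$ with $\LL^*\mu=\mu$ is a $g$-measure (Keane \cite{keane}), and there is always at least one. Every $g$-measure belongs to the set $K_g$ of $G$-measures (Brown and Dooley \cite{brown}, Walters \cite{walters}). These are the probability measures $\nu$ with $\int f\,d\nu=\int(\LL^nf)\circ T^n\,d\nu$ for all $n$ and all continuous $f$.

Write $x\sim_ny$ when $x_i=y_i$ for $i<n$. Put $\var_nf=\sup_{x\sim_ny}|f(x)-f(y)|$ and $\osc f=\var_0f$, and let
\[
r_n=\var_n\log g,\qquad Q_n=r_1^2+\dots+r_n^2 .
\]

Johansson and \"Oberg showed that if $Q_n$ is bounded, then the $g$-measure $\mu$ is unique \cite{jo1}, and moreover $K_g=\{\mu\}$ and $\LL^nf\to\int f\,d\mu$ uniformly \cite{jo2}. With Pollicott \cite{jop} (see also Hulse \cite{hulse}) they obtained these conclusions, and the Bernoulli property, when $r_n=o(n^{-1/2})$, and also under a weakened form of Berbee's condition \cite{berbee}.

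The first example of non-uniqueness is due to Bramson and Kalikow \cite{bk}. Berger, Hoffman and Sidoravicius \cite{bhs} gave examples with $\sum r_n^{2+\epsilon}<\infty$, for any $\epsilon>0$.

The work closest to ours is that of Berger, Conache, Johansson and \"Oberg \cite{bcjo}, who proved uniqueness of the $g$-measure when
\begin{equation}\label{two}
\limsup_{n\to\infty}\sqrt n\,r_n<2 .
\end{equation}
They conjectured that this condition is sharp, and they left open whether non-uniqueness is possible at all when the left side is finite. They also showed that uniqueness alone does not imply convergence of $\LL^nf$.

Here we prove convergence under the condition
\begin{equation}\label{eight}
\liminf_{n\to\infty}\frac{Q_n}{\log n}<8 .
\end{equation}
This holds if $Q_n$ is bounded, and more generally if $\limsup\sqrt n\,r_n<2\sqrt2$. In the other direction, we give an example of non-uniqueness with $r_n=O(n^{-1/2})$. Thus, if $c^*$ is the supremum of those $c$ for which $\limsup\sqrt n\,r_n\le c$ implies uniqueness, then
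\[
2\sqrt2\le c^*\le135 .
\]
The same bounds hold with convergence in place of uniqueness. A second example shows that the constant in \eqref{eight} is within a factor $3$ of the best possible. We do not determine either critical constant exactly.

The rate of convergence was asked for in \cite[Question 2]{jo2}. Suppose that $r_n=O(n^{-\alpha})$. For $\alpha>1$ the rate is $O(n^{-\alpha})$, by Bressaud, Fern\'andez and Galves \cite{bfg}. For $1/2<\alpha\le1$, Gallesco and Takahashi \cite{gt} obtained $O(n^{-\beta})$ for all $\beta<2\alpha-1$. We prove the optimal rate $O(n^{-\alpha})$ for every $\alpha>1/2$.

For the positive results we use the coupling by geometrically growing blocks from \cite{jop} and \cite{bcjo}. We estimate the success probability of a block by exponential tilting, a device from hypothesis testing \cite{chernoff,sgb}. It then suffices that the two chains agree for a fixed positive fraction of the time.

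In both examples a sign is handed down from long scales to short ones, as in \cite{bk} and \cite{bhs}. When $r_n=O(n^{-1/2})$, however, each scale misreads its signal with a probability that does not tend to zero. The new idea is to let scale $k$ keep a position in $[-k,k]$ instead of a sign. A misreading then causes only a displacement, which the other scales can undo.

Two open questions are stated in the last section.

\section{Results and proofs}\noindent

\begin{thm}\label{conv}
Let $g$ satisfy \eqref{eight}. Then there is a unique $g$-measure $\mu$, we have $K_g=\{\mu\}$, and $\sup_x|\LL^nf(x)-\int f\,d\mu|\to0$ for every continuous $f$.
\end{thm}

The next two theorems limit how far the hypothesis can be relaxed. Recall that the iterates cannot converge to constants when there are two $g$-measures.

\begin{thm}\label{ex}
On every alphabet with at least two symbols there is a $g$-function that has more than one $g$-measure and satisfies $r_{n+1}\le135/\sqrt n$ for all $n\ge1$.
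\end{thm}

\begin{thm}\label{ex24}
For every $\epsilon>0$ there is a $g$-function on eight symbols that has more than one $g$-measure and satisfies $\liminf Q_n/\log n\le24+\epsilon$.
\end{thm}

Our last result concerns rates. Its first part covers square summable variations, since a non-increasing square summable sequence is $o(n^{-1/2})$.

\begin{thm}\label{rate}
{\rm(i)} If $r_n+\var_nf=o(n^{-1/2})$, then
\[
\sup_x\Big|\LL^nf(x)-\int f\,d\mu\Big|=O(n^{-\beta})
\]
for every $\beta<1/2$, where $\mu$ is the unique $g$-measure.

{\rm(ii)} If $r_n+\var_nf=O(n^{-\alpha})$ with $\alpha>1/2$, this holds with $\beta=\alpha$.

Neither of the exponents $1/2$ and $\alpha$ in these conclusions can be increased.
\end{thm}

The \emph{chain started at $x$} is the Markov chain with $x^{(0)}=x$ and $x^{(t+1)}=ax^{(t)}$ with probability $g(ax^{(t)})$. Thus $\LL^tf(x)=\EE f(x^{(t)})$. We write $P_x^b$ for the law of the word added in the first $b$ steps. We will often use Hoeffding's lemma: if $\xi$ has mean zero and takes its values in an interval of length $2r$, then $\EE e^{s\xi}\le e^{s^2r^2/2}$.

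\subsection{Proof of Theorem \ref{conv}}
We first treat a single block.

\begin{lem}\label{overlap}
Let $x\sim_\ell y$, where $\ell\ge0$, and put $V=Q_{\ell+b}-Q_\ell$. Then
\[
\sum_{w\in S^b}\min\{P_x^b(w),P_y^b(w)\}\ge\exp\big(-V/8-\sqrt V/2\big).
\]
In particular, the sum is at least $1-\sqrt V$.
\end{lem}

\begin{proof}
For a word $w$ of length $i-1$, put $p(a)=g(awx)$, $q(a)=g(awy)$ and $\lambda=\log(p/q)$. Then $|\lambda|\le r:=r_{\ell+i}$. Consider the probability vectors $m=p^\theta q^{1-\theta}/h$, where $0\le\theta\le1$ and $h$ is the normalising constant. The $m$-mean of $\lambda$ is nonpositive at $\theta=0$ and nonnegative at $\theta=1$, so we can choose $\theta$ to make it zero. We have
\[
p=hme^{(1-\theta)\lambda},\qquad q=hme^{-\theta\lambda}.
\]
Summing over $a$ and using Hoeffding's lemma gives $1\le he^{(1-\theta)^2r^2/2}$ and $1\le he^{\theta^2r^2/2}$. One of $\theta$ and $1-\theta$ is at most $1/2$, so
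\[
\sum_am\log\frac pm=\sum_am\log\frac qm=\log h\ge-\frac{r^2}8 .
\]

Let $M$ be the law on $S^b$ that has these vectors $m$ as its successive conditional distributions. Under $M$, both $\log(P_x^b/M)$ and $\log(P_y^b/M)$ have mean at least $-V/8$. Their difference $\Lambda$ is a sum of martingale differences, so $\EE_M\Lambda^2\le V$. By Jensen's inequality,
\begin{align*}
\log\sum_w\min\{P_x^b,P_y^b\}
&\ge\EE_M\Big[\frac12\log\frac{P_x^b}M+\frac12\log\frac{P_y^b}M-\frac{|\Lambda|}2\Big]\\
&\ge-V/8-\sqrt V/2 .
\end{align*}
The last assertion follows for $V\le1$, and is trivial for $V>1$.
\end{proof}

Fix an even integer $K\ge2$. Put $B_0=0$ and $q_0=1$, and for $j\ge1$ put
\[
B_j=K^j,\quad V_j=Q_{B_j}-Q_{B_{j-1}},\quad p_j=e^{-V_j/8-\sqrt{V_j}/2},\quad q_j=p_1\cdots p_j .
\]
Call $J\ge1$ a \emph{record} if $q_j(K/2)^j\le q_J(K/2)^J$ for $0\le j\le J$.

\begin{lem}\label{couple}
Let $J$ be a record. The chains started at any $x$ and $y$ can be coupled up to a stopping time $\sigma\ge K^J$ so that they add the same symbols in the $K^J$ steps ending at $\sigma$. The law of $\sigma$ does not depend on $x$ and $y$, and $\EE\sigma\le K^{J+1}$.
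\end{lem}

\begin{proof}
An \emph{attempt} consists of blocks $j=1,2,\dots$ of lengths $B_j-B_{j-1}$. When block $j$ begins, the two states will agree in their first $B_{j-1}$ coordinates. By Lemma \ref{overlap}, the two conditional laws of the block then dominate a common measure of mass exactly $p_j$.

Toss an independent coin with success probability $p_j$. On success, add to both chains one word drawn from the normalised common measure. On failure, draw the two words from the normalised remainders, and begin a new attempt. Let $\sigma$ be the first time at which a successful block $J$ is completed.

Each block has a length determined by the past and, for each chain, the correct conditional law. So this is a coupling, and after $\sigma$ it can be continued by any coupling of the chains started at the current states. The time $\sigma$ depends only on the coins.

An attempt succeeds with probability $q_J$. Since $J$ is a record, its mean duration is at most
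\[
\sum_{j=0}^{J-1}q_jK^{j+1}\le q_JK^{J+1}\sum_{j=0}^{J-1}2^{j-J}\le q_JK^{J+1}.
\]
Wald's identity gives $\EE\sigma\le K^{J+1}$.
\end{proof}

Let $A<8$ be the lower limit in \eqref{eight}, and choose $\eta>0$ such that $\gamma=(1/8+\eta)A<1$. Since $\sqrt V/2\le\eta V+1/(16\eta)$, we have
\[
\log q_j\ge-(1/8+\eta)Q_{K^j}-j/(16\eta).
\]
As $Q_n$ is monotone, $\liminf_jQ_{K^j}/(j\log K)=A$. Take $K$ so large that $(1-\gamma)\log K>\log2+1/(16\eta)$. Then $q_j(K/2)^j$ is unbounded, so there are infinitely many records.

Let $J$ be a record and $n=K^J$. Since $\PP(\sigma\le2Kn)\ge1/2$,
\[
\sum_{t=1}^{2Kn}\PP(\sigma-n/2<t\le\sigma)\ge n/4 .
\]
Hence one of the terms is at least $1/(8K)$, for a time $t$ that does not depend on $x$ and $y$. On the corresponding event, $x^{(t)}\sim_{n/2}y^{(t)}$. So for every continuous $\phi$,
\begin{equation}\label{contr}
\osc\LL^t\phi\le\Big(1-\frac1{8K}\Big)\osc\phi+\var_{n/2}\phi .
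\end{equation}

The sequence $\osc\LL^mf$ decreases to a limit $\omega\ge0$. Apply \eqref{contr} to $\phi=\LL^mf$, let $J\to\infty$ through the records, and then let $m\to\infty$. This gives $\omega\le(1-1/(8K))\omega$, so $\omega=0$.

For every $\nu\in K_g$, the integral $\int f\,d\nu$ lies between $\inf\LL^mf$ and $\sup\LL^mf$. Thus $\LL^mf\to\int f\,d\nu$ uniformly. It follows that $K_g$ has only one element, which must be the $g$-measure. \qed

\subsection{Proof of Theorem \ref{ex}}
It is enough to treat $S=\{-1,1\}$. Indeed, if $\pi$ maps a larger alphabet onto $\{-1,1\}$, then $g(\pi x)/|\pi^{-1}(\pi x_0)|$ is a $g$-function with the same $r_n$, $n\ge1$. Distinct $g$-measures lift to it by choosing the preimages of the symbols independently and uniformly.

For $k\ge0$ put
\[
N_k=4^{k+10},\qquad G_k=8N_k^{-1/2},\qquad m_k=\tfrac18N_k^{-1/2},
\]
so that $G_{k+1}=G_k/2$ and $m_kG_k=1/N_k$. Let $Y$ be the compact set of real sequences $y=(y_k)_{k\ge0}$ with $|y_k|\le k$ and $|y_{k+1}-y_k|\le2$ for all $k$. For $y\in Y$ define
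\[
U_k(y)=\sum_{j=1}^kG_j(y_j-y_{j-1}),\qquad U(y)=\lim_{k\to\infty}U_k(y).
\]
These numbers have modulus at most $2G_0=1/64$.

For $a\in S$ define $y'=\Phi_a(y)$ recursively. Put $y'_0=0$, and for $k\ge1$ let $y_k'$ be the point of the interval
\[
[-k,k]\cap[y'_{k-1}-2,\ y'_{k-1}+2]
\]
that is nearest to
\begin{equation}\label{update}
y_k+m_k\big(a-U_k(y)\big).
\end{equation}
The interval contains $y'_{k-1}$, so $\Phi_a$ is a well-defined continuous map of $Y$ into itself.

The first lemma says that coordinate $k$ forgets its initial value in a time of order $N_k$, whatever the symbols are.

\begin{lem}\label{forget}
Apply the same sequence of maps $\Phi_a$ to two points of $Y$, and let $\delta_k(t)$ be the distance between their $k$th coordinates after $t$ steps. Then
\[
\delta_k(t)\le\psi_k(t):=10\,e^{-t/(2N_k)}\qquad\text{for }t\ge N_k .
\]
\end{lem}

\begin{proof}
We use induction on $k$, starting from $\delta_0=0$. For $t\ge N_k$ the induction hypothesis gives
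\begin{equation}\label{lower}
\sum_{i=1}^k2^{i-1}\delta_{k-i}(t)\le\psi_k(t)\sum_{i\ge1}2^{i-1}e^{-(4^i-1)/2}\le\frac{\psi_k(t)}4 .
\end{equation}
Since $\delta_k\le4+\delta_{k-1}$ and $\psi_k(N_k)>6$, the claim holds at $t=N_k$.

By summation by parts, \eqref{update} equals
\[
\Big(1-\frac1{N_k}\Big)y_k+m_ka-\frac1{N_k}\sum_{i=1}^k2^{i-1}y_{k-i}.
\]
Now $y_k'$ is the median of this number and the two endpoints of the interval. The endpoints are $1$-Lipschitz in $y'_{k-1}$, and the median is $1$-Lipschitz in the maximum norm. So if the claim holds at a time $t\ge N_k$, then by \eqref{lower},
\[
\delta_k(t+1)\le\max\Big\{\delta_{k-1}(t+1),\ \Big(1-\frac3{4N_k}\Big)\psi_k(t)\Big\}\le\psi_k(t+1).\qedhere
\]
\end{proof}

By the lemma, the coordinatewise limit
\[
y(x)=\lim_{n\to\infty}\Phi_{x_0}\circ\dots\circ\Phi_{x_{n-1}}(y)
\]
exists and does not depend on $y\in Y$. It satisfies $y(ax)=\Phi_a(y(x))$ and $y(-x)=-y(x)$. We define
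\[
u(x)=U(y(x)),\qquad g(ax)=\tfrac12\big(1+a\,u(x)\big).
\]

If $x\sim_nx'$, then $y(x)$ and $y(x')$ are images of two points of $Y$ under the same $n$ maps. Their $k$th increments therefore differ by at most $\min\{4,13e^{-n/(2N_k)}\}$. For $n\ge N_k$ this follows from Lemma \ref{forget} and \eqref{lower}, and for $n<N_k$ the minimum is $4$. The numbers $s_k=N_k^{-1/2}$ satisfy $s_k=2(s_k-s_{k+1})$, so
\begin{align*}
\var_nu&\le8\sum_{k\ge1}s_k\min\{4,13e^{-ns_k^2/2}\}\le16\int_0^\infty\min\{4,13e^{-ns^2/2}\}\,ds\\
&\le\frac{16}{\sqrt n}\Big(6+13\int_{3/2}^\infty e^{-s^2/2}\,ds\Big)\le\frac{132}{\sqrt n},
\end{align*}
the last integral being less than $0.17$. Hence $g$ is a $g$-function, and $r_{n+1}\le\frac{64}{63}\var_nu\le135/\sqrt n$.

Now run the chain started at $\mathbf1=(1,1,\dots)$. The sequence $y_k=k$ is fixed by $\Phi_1$, so it equals $y(\mathbf1)$. We measure the departure from it by the \emph{deficits}
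\[
d_k(t)=k-y_k(x^{(t)})\in[0,2k],\qquad\bar d_k(t)=\sum_{i\ge1}2^{-i}d_{k+i}(t),
\]
which vanish at $t=0$. Since $y_j-y_{j-1}=1+d_{j-1}-d_j$, we have for $k\ge0$
\begin{equation}\label{drift}
U-U_k=G_k\big(1+\tfrac12(d_k-\bar d_k)\big).
\end{equation}

\begin{lem}\label{stable}
We have $\EE\,d_k(t)\le1$ for all $k$ and $t$.
\end{lem}

\begin{proof}
Let $a_t$ be the symbol added in step $t$. Put $\xi_t=a_t-u(x^{(t-1)})$ and $W_t=\xi_1+\dots+\xi_t$. Given the past, $\xi_t$ has mean zero and takes its values in an interval of length $2$.

\emph{Step 1: a pathwise bound.} For $k\ge1$ the definition of $\Phi_a$ gives
\begin{equation}\label{step}
d_k(t+1)\le\max\big\{0,\ d_{k-1}(t+1)-1,\ d_k(t)-m_k(a_{t+1}-U_k)\big\},
\end{equation}
where $U_k$ is evaluated at time $t$. Since $2m_k\le1$, induction on $t$ and $k$ shows that $d_k(t)\le t$.

By \eqref{drift}, the third entry in \eqref{step} equals
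\[
\Big(1-\frac1{2N_k}\Big)d_k(t)+\frac{\bar d_k(t)-1}{2N_k}-\frac1{2N_k}-m_k\xi_{t+1}.
\]
Put $R_k=\max\{0,\,d_{k-1}-1,\,\bar d_k-1\}$ and $D_k=\max\{d_k,R_k\}$. Then $D_k(0)=R_k(0)=0$, and
\[
D_k(t+1)\le\max\Big\{R_k(t+1),\ D_k(t)-\frac1{2N_k}-m_k\xi_{t+1}\Big\}.
\]
Iterating, as for Lindley's recursion for a queue, we obtain
\begin{equation}\label{path}
e^{8d_k(t)}\le\max_{0\le s\le t}e^{8R_k(s)}\exp\Big(\frac{W_s-W_t}{\sqrt{N_k}}-\frac{4(t-s)}{N_k}\Big).
\end{equation}

\emph{Step 2: one bound for all scales.} Fix a time $t_*$. Let $A$ be the supremum of $\EE\max_{t\in I}e^{8d_k(t)}$ over all $k\ge0$ and all intervals $I\subset[0,t_*]$ of at most $N_k$ integers. Then $A\le e^{8t_*}<\infty$.

Fix $k\ge1$ and write $N=N_k$. An interval $I\subset[0,t_*]$ of at most $N$ integers is a union of four intervals of at most $N_{k-1}$ integers. Also $e^{8\bar d_k}\le\sum_i2^{-i}e^{8d_{k+i}}$ by convexity. Hence, for every such $I$,
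\begin{equation}\label{source}
\EE\max_{s\in I}e^{8R_k(s)}\le1+5e^{-8}A .
\end{equation}

Let $t_1=\max I$, and for $i\ge0$ let $I_i$ be the set of nonnegative integers in $(t_1-(i+1)N,\,t_1-iN]$. If $s\in I_i$, $t\in I$ and $s\le t$, then $t-s\ge(i-1)_+N$. So \eqref{path} gives
\begin{equation}\label{split}
\max_{t\in I}e^{8d_k(t)}\le\sum_{i\ge0}e^{-4(i-1)_+}F_i,
\end{equation}
where
\[
F_i=\max_{s\in I_i,\ s\le t\le t_1}e^{8R_k(s)}e^{(W_s-W_t)/\sqrt N},
\]
and $F_i=0$ if $I_i$ is empty.

Fix $i$. For $z>0$ let $\sigma_z$ be the first $s\in I_i$ with $e^{8R_k(s)}>z$, or $\infty$ if there is none. This is a stopping time. Let $\Omega_z$ be the maximum minus the minimum of $W$ on $[\sigma_z,\sigma_z+(i+1)N]$. Writing $e^{8R_k(s)}=\int_0^\infty1\{e^{8R_k(s)}>z\}\,dz$, we see that
\[
F_i\le\int_0^\infty1\{\sigma_z<\infty\}\,e^{\Omega_z/\sqrt N}\,dz .
\]
Condition on the past up to $\sigma_z$. By Doob's $L^2$ inequality and Hoeffding's lemma, each of the two variables
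\[
\max_{0\le j\le(i+1)N}\exp\big(\pm2(W_{\sigma_z+j}-W_{\sigma_z})/\sqrt N\big)
\]
has conditional mean at most $4e^{2(i+1)}$. By the Cauchy--Schwarz inequality, so does $e^{\Omega_z/\sqrt N}$. Integrating over $z$ and applying \eqref{source} to $I_i$, we get
\[
\EE F_i\le4e^{2(i+1)}(1+5e^{-8}A).
\]

Finally,
\[
\sum_{i\ge0}4e^{2(i+1)-4(i-1)_+}=4\Big(e^2+\frac{e^4}{1-e^{-2}}\Big)<290 .
\]
Taking expectations in \eqref{split}, and then the supremum over $k$ and $I$, gives
\[
A\le290(1+5e^{-8}A)\le290+A/2 .
\]
As $A$ is finite, $A\le580<e^8$. Since $t_*$ was arbitrary, the lemma follows from Jensen's inequality.
\end{proof}

By Lemma \ref{stable} and \eqref{drift} with $k=0$, we have for all $t$
\[
\EE\,a_{t+1}=\EE\,u(x^{(t)})=G_0\big(1-\tfrac12\EE\,\bar d_0(t)\big)\ge G_0/2 .
\]
Any weak limit point $\mu$ of $\frac1n\sum_{t=1}^n\LL^{*t}\delta_{\mathbf1}$ is therefore a $g$-measure with $\int x_0\,d\mu>0$. Since $g(-x)=g(x)$, the image of $\mu$ under $x\mapsto-x$ is a second $g$-measure. \qed

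\subsection{Proof of Theorem \ref{ex24}}
In this example each scale has a register that adds up a weak signal from the next scale over a very long time. The content of the register is displayed through a random code, in Shannon's manner, so that it can be read off from a short past. The notation of the previous subsection is no longer in force.

\emph{The construction.} The symbol added at time $t$ is a triple $(a_t,b_t,\omega_t)\in\{-1,1\}^3$. Given the past up to time $t$, the three components of the next symbol are independent, with means $u(t)$, $v(t)$ and $0$. We now define $u$ and $v$.

Fix $0<\eta<1/100$ and let $G_1=\eta$. Given $G_k$, choose an integer $N_k$ and put
\[
H_k=\exp\big((1-10\eta)G_k^2N_k/12\big),\qquad G_{k+1}=1/H_k .
\]
Each $N_k$ is taken sufficiently large in terms of $\eta$, $k$ and the earlier choices. In particular, $\sum_{j>k}G_j\le\eta G_k$. When $k$ is fixed we write $N$ and $H$ for $N_k$ and $H_k$, and $o(1)$ refers to $N\to\infty$. Thus $N=H^{o(1)}$. Let
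\[
L=\lceil(2+2\eta)\log_2H\rceil\le\eta^2N,\qquad M=\lceil H^{1+4\eta}\rceil .
\]

Say that time $t$ has \emph{type} $j\ge1$ if $\omega_{t-j}=-1$ and $\omega_s=1$ for $t-j<s<t$. Say that $t$ is a \emph{reset} for level $k$ if $\omega_s=1$ for $t-L<s\le t$.

The register of level $k$ has states $(\tau,\theta)\in(\ZZ/N\ZZ)\times\{-M,\dots,M\}$. At a reset it moves to $(0,0)$. At any other time $t$, the clock $\tau$ advances by one. If it thereby becomes $0$ and $t$ has type $k+1$, then $b_t$ is added to $\theta$, unless this would take $\theta$ out of its range.

A \emph{run} is a sequence of $N$ successive states that can occur without a reset. Its states are distinct, and there are at most $3N(2M+1)$ runs. We claim that there is a function $h_k$ from states to $\{-1,1\}$ with the following property:
\begin{itemize}
\item[$(*)$] if two runs differ in every position, then their images under $h_k$ differ in at least $(1/2-\eta)N$ positions.
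\end{itemize}
Choose $h_k$ uniformly at random. For a given pair of such runs, the number of differences has mean $N/2$. It depends on at most $2N$ values of $h_k$, and each value affects it by at most $2$. By the bounded differences inequality, the pair violates $(*)$ with probability at most $e^{-\eta^2N/4}$. The number of pairs is at most $H^{2+8\eta+o(1)}\le e^{\eta^2N/5}$, which proves the claim.

We define estimates $\hat z_k(t)=(\hat\tau_k(t),\hat\theta_k(t))$ of the registers by induction on $k$, writing $u_k=\sum_{j\le k}G_jh_j(\hat z_j)$ and $u_0=0$. For each possible state at time $t-N$, let the register evolve under the actual symbols. This gives a \emph{candidate} $z'(i)$, $t-N\le i\le t$, with score
\[
\sum_{i=t-N}^{t-1}h_k(z'(i))\big(a_{i+1}-u_{k-1}(i)\big).
\]
Let $\hat z_k(t)$ be the final state of the candidate with the highest score, ties being broken by a fixed order on the initial states. Put $u=\lim u_k$. Put $v(t)=\eta G_j\sgn\hat\theta_j(t)$ if $t+1$ has type $j$, and $v(t)=0$ if $t+1$ has no type. Then $|u|,|v|\le2\eta$.

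\emph{The variations.} Let $\ell_0=0$ and $\ell_k=\ell_{k-1}+N+L+k+1\le(1+\eta)N$. Then $\hat z_k(t)$ depends only on the last $\ell_k$ symbols. If two pasts share their last $\ell_{k-1}$ symbols, their values of $u$ differ by at most $2(1+\eta)G_k$, and their values of $v$ by at most $2\eta G_k$. So we have defined a $g$-function, and $r_n\le(2+O(\eta))G_k$ for $n>\ell_{k-1}$. For $n=\lfloor H^2\rfloor$ this gives
\[
Q_n\le\ell_{k-1}+(4+O(\eta))\big(G_k^2\ell_k+G_{k+1}^2n\big)\le(24+O(\eta))\log n .
\]
The required bound follows if $\eta$ is small.

\emph{Two $g$-measures.} Define $g_m^\pm$ by replacing $u$ with $u_{m-1}$, and replacing $v(t)$ with $\pm\eta G_m$ unless $t+1$ has a type less than $m$. Then $g_m^\pm\to g$ uniformly, so weak limit points $\mu^\pm$ of $g_m^\pm$-measures are $g$-measures. We show that a two-sided stationary chain for $g_m^+$ satisfies
\begin{equation}\label{sign}
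\PP(\hat\theta_k(0)\le0)\le H_k^{-\eta/2}\qquad(1\le k<m).
\end{equation}
The same argument, with signs reversed, applies to $g_m^-$. The event $\{\hat\theta_1>0\}$ depends on finitely many symbols, so it will follow that $\mu^+(\hat\theta_1>0)>1/2>\mu^-(\hat\theta_1>0)$.

We prove \eqref{sign} by downward induction on $k$. Almost surely there are resets arbitrarily far back, so the true state $z(t)=(\tau(t),\theta(t))$ of register $k$ is a well-defined function of the past. Put $D=\lceil H^{2+3\eta}\rceil$. It suffices to show that the following four statements hold outside an event of probability $O(H^{-\eta})$.

(a) \emph{We have $v(t-1)=\eta/H$ at every time $t\in(-D,0]$ of type $k+1$.} For $k=m-1$ this holds by definition. Otherwise, by induction, it fails with probability at most $DH_{k+1}^{-\eta/2}$. This is at most $H^{-\eta}$ by the choice of $N_{k+1}$.

(b) \emph{The last reset $s\le0$ lies in $[-D,-H^{2+\eta}]$.} This fails with probability at most $(H^{2+\eta}+1)2^{-L}+(1-2^{-L})^{\lfloor D/L\rfloor}=O(H^{-\eta})$.

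(c) \emph{We have $\theta(0)>0$.} Fix a deterministic $s$ in the range given in (b), and put $n=\lfloor|s|/N\rfloor\ge H^{2+\eta-o(1)}$. The times $s+N,\dots,s+nN$ have type $k+1$ independently, each with probability $2^{-k-1}$. By the Azuma--Hoeffding inequality, outside an event of probability $\exp(-H^{\eta/2-o(1)})$, at least $2^{-k-2}n$ of them have this type, and all partial sums of $b_t-v(t-1)$ over those times have modulus at most $H^{\eta/4}\sqrt n$. By a union bound we may assume this for all such $s$, and hence for the last reset. By (a), the partial sums of $b_t$ then have modulus at most $n/H+H^{\eta/4}\sqrt n<M$. So no addition is suppressed, and
\[
\theta(0)\ge2^{-k-2}n\eta/H-H^{\eta/4}\sqrt n>0 .
\]

(d) \emph{We have $\hat z_k=z$ on $[s,0]$, where $s$ is the last reset.} For $s\le t<s+N$ all candidates are reset, so $\hat z_k(t)=z(t)$. Suppose that the first error occurs at $t\in[s+N,0]$, and let $z'$ be the winning candidate. Trajectories that meet stay together, so $z'$ differs from $z$ throughout $[t-N,t]$. Let $E$ be the set of $i\in[t-N,t)$ with $\hat z_k(i)=z(i)$ and $h_k(z'(i))\ne h_k(z(i))$. By $(*)$ and a comparison of the two scores,
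\begin{equation}\label{bad}
|E|\ge(\tfrac12-\eta)N\quad\text{and}\quad\sum_{i\in E}X_i\le0,
\end{equation}
where $X_i=h_k(z(i))(a_{i+1}-u_{k-1}(i))$.

Now fix $t$ and $z'(t-N)$. Whether $i\in E$ is determined by the past up to time $i$. If $i\in E$, then $X_i$ has conditional mean at least $G=(1-\eta)G_k$. By Hoeffding's lemma and successive conditioning, $\exp\sum_{i\in E}(G^2/2-GX_i)$ has mean at most $1$. So \eqref{bad} has probability at most
\[
\exp\big(-(1-4\eta)G_k^2N/4\big)\le H^{-3-18\eta}.
\]
There are at most $DN(2M+1)=H^{3+7\eta+o(1)}$ choices of $t$ and $z'(t-N)$. This proves (d), and with it \eqref{sign} and the theorem. \qed

\subsection{Proof of Theorem \ref{rate}}
Assume that $r_n+\var_nf=o(n^{-1/2})$, and take $K=4$ in Lemma \ref{couple}. Then $p_j\to1$, so every large $J$ is a record.

Given $0<\delta<1$ and a large $n$, choose $J$ with $\delta n/4<4^{J+1}\le\delta n$. Then $\PP(\sigma>n)\le\delta$. If $\sigma\le n$, couple the next $2n-\sigma$ symbols maximally. By Lemma \ref{overlap}, this fails with probability at most $\sqrt{2n}\,r_{4^J}$, which tends to zero as $n\to\infty$. Hence, for $n\ge n(\delta)$ and all continuous $\phi$,
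\begin{equation}\label{osc}
\osc\LL^{2n}\phi\le2\delta\osc\phi+\var_n\phi .
\end{equation}
Lemma \ref{overlap} also gives, for all $\ell,b\ge1$,
\begin{equation}\label{var}
\var_\ell\LL^b\phi\le\var_\ell\phi+\sqrt b\,r_\ell\osc\phi .
\end{equation}

Put $n_j=3^j$ and
\[
z_j=\sqrt{n_j}\osc\LL^{n_j}f,\quad Z_j=1+\sum_{i=0}^jz_i,\quad\epsilon_j=\sqrt{n_j}\,(r_{n_j}+\var_{n_j}f).
\]
Apply \eqref{var} with $\ell=n_j$ between the consecutive times $0,n_0,\dots,n_j$. This gives
\[
\var_{n_j}\LL^{n_j}f\le\var_{n_j}f+r_{n_j}\Big(\osc f+\sqrt2\sum_{i<j}z_i\Big).
\]
Combining this with \eqref{osc}, we obtain, for $j\ge j(\delta)$,
\begin{equation}\label{rec}
z_{j+1}\le4\delta z_j+C\epsilon_jZ_j,
\end{equation}
where $C$ depends only on $f$.

Since $\delta$ is arbitrary and $\epsilon_j\to0$, we have $z_{j+1}=o(Z_j)$, and so $Z_j=e^{o(j)}$. This proves (i), because $\osc\LL^nf$ is non-increasing and bounds $|\LL^nf-\int f\,d\mu|$.

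In case (ii), $\epsilon_j=O(\rho^j)$ with $\rho=3^{1/2-\alpha}<1$, so $\sum\epsilon_jZ_j<\infty$. Take $4\delta<\rho$. Summing \eqref{rec} shows that $Z_j$ is bounded. Then \eqref{rec} gives $z_j=O(\rho^j)$, which proves (ii).

For optimality, let $S=\{-1,1\}$, $f(x)=x_0$ and
\[
g(x)=\frac12\Big(1+c\,x_0\sum_{j\ge1}j^{-1-\alpha}x_j\Big),
\]
where $c>0$ is small. Then $r_n=O(n^{-\alpha})$, and $\int f\,d\mu=0$ by symmetry. In the chain started at $(1,1,\dots)$, every symbol has nonnegative mean, by induction. Hence
\[
\LL^nf(1,1,\dots)\ge c\sum_{j\ge n}j^{-1-\alpha}\ge\frac c\alpha\,n^{-\alpha}.
\]
So (ii) is optimal. Taking $\alpha$ close to $1/2$ shows that (i) fails for every $\beta>1/2$, even under square summability. \qed

\section{Open questions}\noindent
The results above identify $\log n$ as the critical growth of $Q_n$. They leave two finer problems unsolved.

\subsection{Question 1}
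What are the critical constants? We know that $c^*$ lies in $[2\sqrt2,135]$, and that the best constant in \eqref{eight} lies in $[8,24]$. The parameters in the proof of Theorem \ref{ex} were chosen to keep the estimates short, so $135$ is unlikely to be near the truth. We also do not know whether the constants for uniqueness and for convergence coincide.

\subsection{Question 2}
Let $\rho_n$ decrease to zero. Is it true that all $g$-functions with $r_n=O(\rho_n)$ have convergent iterates if and only if
\[
\liminf_{n\to\infty}\frac{\rho_1^2+\dots+\rho_n^2}{\log n}=0\,?
\]
Theorem \ref{conv} shows that the condition is sufficient. Theorem \ref{ex} shows that it is necessary whenever $\sqrt n\,\rho_n$ has a limit in $[0,\infty]$. Only sequences for which $\sqrt n\,\rho_n$ oscillates remain.

\end{document}
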